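\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmGTF}{Theorem~\ref{thm:GTF}}
\newtheorem*{thmBO}{Theorem~\ref{thm:notBO}}
\newtheorem*{thmMagnus}{Theorem~\ref{thm:Magnus}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Knot groups without generalized torsion]{Knot groups which have no generalized torsion and are not bi-orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

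\begin{abstract}
A nontrivial element of a group is a generalized torsion element if some nonempty product of its conjugates is the identity.
Motegi and Teragaito conjectured that a $3$--manifold group is bi-orderable if and only if it has no such element.
We prove that the conjecture fails for knots in $S^3$.
For every $n<0$, the group of the $n$--twisted Whitehead double of the figure-eight knot has no generalized torsion and is not bi-orderable.
The proof uses normal closures of slope elements.
By passing repeatedly to the kernel of a Dehn filling, we show that a power of a longitude of the Whitehead link can be a product of conjugates of $g$ only if $g$ is conjugate to a power of that longitude.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a knot $K$ in $S^3$, write $E(K)$ for its exterior and $G(K)=\pi_1(E(K))$ for its group.
A group is \textit{bi-orderable} if it has a total order which is invariant under left and right multiplication.
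For an element $g$ of a group $H$, let $S_H(g)$ be the set of all nonempty products of conjugates of $g$ in $H$.
We call $g \ne 1$ a \textit{generalized torsion element} if $1\in S_H(g)$.
In a bi-ordered group every element of $S_H(g)$ has the sign of $g$, so there is no generalized torsion.
The converse is false for general groups, but it was expected to hold in dimension three.

\begin{conjecture}[Motegi--Teragaito \cite{MT}]
\label{conj:MT}
The fundamental group of a $3$--manifold is bi-orderable if and only if it has no generalized torsion element.
\end{conjecture}

Much of the evidence comes from knots.
Perron and Rolfsen \cite{PR} proved that a fibered knot has a bi-orderable group if all roots of its Alexander polynomial are real and positive.
If there is no positive real root, then the group is not bi-orderable.
This is due to Clay and Rolfsen \cite{CR} for nontrivial fibered knots, and to Ito \cite{Ito} for nontrivial knots whose Alexander polynomial has degree twice the genus.
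Generalized torsion was then found for many such knots: by Naylor and Rolfsen \cite{NR} for torus knots and $5_2$, by Teragaito \cite{Te} for all twist knots whose Alexander polynomial has no real root, and in \cite{MT2} for hyperbolic knots of arbitrarily high genus.

Cai and Clay \cite{CC} disproved Conjecture~\ref{conj:MT} with a closed manifold glued from two knot exteriors.
To the best of our knowledge, the conjecture has remained open for knot groups.
In this article we show that it fails for them too.

Let $W=K_0\cup C$ be the Whitehead link. Its group has the two-bridge presentation
\begin{equation}
\label{eq:B}
B=\langle a,b \mid a\ell=\ell a\rangle,\qquad \ell=bab^{-1}a^{-1}b^{-1}aba^{-1},
\end{equation}
where $(a,\ell)$ is a preferred meridian-longitude pair of $C$, and $b$ is a meridian of $K_0$.
Let $J$ be a nontrivial knot with preferred meridian-longitude pair $(\mu,\lambda)$.
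Glue $E(J)$ to the exterior of $W$ along the torus around $C$ by
\begin{equation}
\label{eq:glue}
\mu=\ell,\qquad \lambda=a\ell^{-n}.
\end{equation}
Since $C$ is unknotted, the result is the exterior of a knot $D_n(J)$ in $S^3$.
Up to conventions on signs and mirror images, it is the $n$--twisted Whitehead double of $J$.
It has genus one, and its Alexander polynomial is $1-n(t-2+t^{-1})$.

\begin{theorem}
\label{thm:GTF}
Let $J$ be a nontrivial fibered knot whose group is bi-orderable, and let $n\ne0$.
Then $G(D_n(J))$ has no generalized torsion element.
\end{theorem}

The next statement is a special case of the theorem of Ito quoted above. We include a direct proof.

\begin{theorem}
\label{thm:notBO}
Let $J$ be a nontrivial knot, and let $n<0$.
Then $G(D_n(J))$ is not bi-orderable.
\end{theorem}

The figure-eight knot satisfies the hypothesis of Theorem~\ref{thm:GTF} by \cite{PR}, and so do connected sums of copies of it.
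The two theorems therefore give the following.

\begin{corollary}
\label{cor:main}
For each $n<0$ there are infinitely many genus one knots in $S^3$ with Alexander polynomial $1-n(t-2+t^{-1})$ whose groups have no generalized torsion and are not bi-orderable.
In particular, Conjecture~\ref{conj:MT} is false for knot groups.
\end{corollary}

Thus the Alexander polynomial obstruction to bi-orderability need not be accompanied by generalized torsion.
For $n=-1$ our knots even have the Alexander polynomial of the trefoil.

Let us describe the method.
We use the strategy of Cai and Clay, which excludes generalized torsion from an amalgam by finding normal subsemigroups of the two factors that agree on the amalgamated subgroup.
Such subsemigroups can be cut out of the normal closure $\ncl{r}$ of a slope element, that is, out of the set of elements trivialized by $r$--Dehn filling.
Ito, Motegi and Teragaito \cite{IMT} studied these normal closures and established a \textit{peripheral Magnus property} for knot groups.
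Their key observation is that if $\ncl{r}$ contains a second slope, then a power of the core of the filling is trivialized.
For a knot this forces $r$ to be a finite surgery slope \cite[Proposition~2.3]{IMT}.

For a Whitehead double we meet exactly this exception.
The null-homologous slope $\ell$ of the pattern is glued to the meridian of $J$, whose normal closure is all of $G(J)$.
So the elements $g\in B$ for which $S_B(g)$ contains a power of $\ell$ are out of reach of the method.
We determine all these elements by filling along $\ell$, passing to the kernel, and repeating.

\begin{theorem}[\textbf{positive Magnus property}]
\label{thm:Magnus}
Let $g\in B$. If $S_B(g)$ contains a power of $\ell$, then $g$ is conjugate to a power of $\ell$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)]
It is essential in Theorem~\ref{thm:Magnus} that conjugates of $g^{-1}$ are not allowed.
For instance, $\ell$ lies in the normal closure of $a$.
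\item[(ii)]
Our examples are non-fibered satellite knots.
We do not settle Conjecture~\ref{conj:MT} for hyperbolic knots or for fibered knots.
\end{itemize}
\end{remark}

\section{Orderings of the two pieces}
\label{sec:orders}

Throughout we write $A=G(J)$ and $G=G(D_n(J))$. By \eqref{eq:glue},
\[
G=A*_TB,\qquad T=\langle\mu,\lambda\rangle=\langle a,\ell\rangle\cong\Z^2 .
\]
Let $\phi\colon A\to\Z$ be the abelianization, with $\phi(\mu)=1$.
Let $\alpha,\beta\colon B\to\Z$ be the exponent sums of $a$ and $b$. Then
\begin{equation}
\label{eq:homs}
\phi(\mu^i\lambda^j)=i,\qquad \alpha(\mu^i\lambda^j)=j,\qquad \beta(\mu^i\lambda^j)=0 .
\end{equation}

The first lemma is a form of the argument of Perron and Rolfsen \cite{PR}. We need it for free groups of infinite rank as well.

\begin{lemma}
\label{lem:order}
Let $\theta$ be an automorphism of a free group $\Phi$.
Suppose that the abelianization $\Phi^{\mathrm{ab}}$ has a totally ordered basis $\mathcal E$, and that there is an order-preserving bijection $\sigma\colon\mathcal E\to\mathcal E$ with the following property:
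for every $e\in\mathcal E$, the difference $\theta(e)-\sigma(e)$ is a linear combination of basis elements smaller than $\sigma(e)$.
Then $\Phi$ has a $\theta$--invariant bi-ordering.
\end{lemma}

\begin{proof}
Order the basis $\mathcal E^k$ of $(\Phi^{\mathrm{ab}})^{\otimes k}$ lexicographically.
Call a nonzero tensor positive if the largest basis element occurring in it has a positive coefficient.
By assumption $\theta^{\otimes k}$ preserves this coefficient, and hence the sign.

Let $\Phi=\Phi_1\supset\Phi_2\supset\cdots$ be the lower central series.
We have $\bigcap_k\Phi_k=\{1\}$, and $\Phi_k/\Phi_{k+1}$ embeds naturally in $(\Phi^{\mathrm{ab}})^{\otimes k}$; see \cite[Chapter~5]{MKS}.
Call $g\in\Phi_k\setminus\Phi_{k+1}$ positive if its image is positive.
Conjugation acts trivially on each $\Phi_k/\Phi_{k+1}$, so this defines a bi-ordering, and it is invariant under $\theta$.
\end{proof}

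The bi-orderability of $B$ was proved by Kin and Rolfsen \cite{KR}. We record it together with the structure needed later.

\begin{lemma}
\label{lem:B}
The kernel $F$ of $\alpha+\beta$ is free with a basis $\{x,y,\ell\}$, and $B=F\rtimes\langle a\rangle$.
Let $\theta(f)=afa^{-1}$ for $f\in F$.
Then both $F$ and $F/\ncl{\ell}_F$ have $\theta$--invariant bi-orderings.
In particular, $B$ is bi-orderable.
\end{lemma}

\begin{proof}
Put $y=ba^{-1}$ and $x=a^{-1}ya$. Then
\[
bab^{-1}a^{-1}=y\,(aya^{-1})^{-1},\qquad b^{-1}aba^{-1}=x^{-1}y,
\]
and $\ell$ is the product of these two elements.
Hence Tietze transformations turn \eqref{eq:B} into
\[
B=\langle x,y,\ell,a\mid axa^{-1}=y,\ \ aya^{-1}=x^{-1}y\ell^{-1}y,\ \ a\ell a^{-1}=\ell\rangle .
\]
The right hand sides form a basis of the free group on $x,y,\ell$. This proves the first assertion.

In $F^{\mathrm{ab}}$ we have
\[
\theta(x)=x+(y-x),\qquad \theta(y-x)=(y-x)-\ell,\qquad\theta(\ell)=\ell .
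\]
So Lemma~\ref{lem:order} applies to $F$ with the ordered basis $x>y-x>\ell$, and to $F/\ncl{\ell}_F$ with $x>y-x$.
Finally, order $B$ first by $\alpha+\beta$ and then by the ordering of $F$.
\end{proof}

A subgroup $Z$ of a group $H$ is \textit{left relatively convex} if the set of left cosets $H/Z$ has a total order invariant under $H$.

\begin{lemma}
\label{lem:convex}
Suppose that $J$ is fibered and $A$ is bi-orderable.
Then $T$ is left relatively convex in both $A$ and $B$.
\end{lemma}

\begin{proof}
In a bi-ordered group $H$, the centralizer $Z$ of an element $c$ is left relatively convex.
Indeed, $hZ\mapsto hch^{-1}$ identifies $H/Z$ with the conjugacy class of $c$, and conjugation preserves the order.

The element $\ell$ commutes with $a$ and generates its own centralizer in the free group $F$.
Hence its centralizer in $B$ is $T$.
Similarly $A=F_J\rtimes\langle\mu\rangle$, where $F_J$ is the free fundamental group of the fiber surface.
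The boundary element $\lambda$ is not a proper power in $F_J$, and it commutes with $\mu$.
Hence its centralizer in $A$ is $T$.
\end{proof}

\section{Positive Magnus property for the longitude}
\label{sec:Magnus}

We prove a statement which can be applied again after passing to the kernel of a Dehn filling.
The induction is a tower argument, in the spirit of those of Papakyriakopoulos and of Howie \cite{Ho}.

\begin{proposition}
\label{prop:tower}
Let $\Phi$ be a free group with basis $X$, let $\ell\in X$, and let $\theta$ be an automorphism of $\Phi$ with $\theta(\ell)=\ell$.
Put $N=\ncl{\ell}_\Phi$ and $\bar\Phi=\Phi/N$.
Suppose that $\bar\Phi$ has a bi-ordering invariant under the induced automorphism $\bar\theta$.
If $g\in\Phi$ satisfies
\begin{equation}
\label{eq:product}
\ell^m=g_1\cdots g_k,\qquad g_i=u_i\,\theta^{n_i}(g)\,u_i^{-1},
\end{equation}
for some $m\ne0$, $u_i\in\Phi$ and $n_i\in\Z$, then $g$ is conjugate in $\Phi$ to a power of $\ell$.
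\end{proposition}

\begin{proof}
Let $\|g\|_X$ be the length of a cyclically reduced conjugate of $g$.
We use induction on $\|g\|_X$, over all $(\Phi,X,\ell,\theta)$ satisfying the hypotheses.
Suppose for a contradiction that $g$ is not conjugate to a power of $\ell$.
We may replace $g$ by any conjugate in $\Phi$, changing the $u_i$ and keeping the $g_i$.

The images of $g_1,\dots,g_k$ in $\bar\Phi$ all have the sign of the image of $g$, and their product is trivial.
Hence $g\in N$.

Let $U$ be the subgroup generated by $X\setminus\{\ell\}$.
Then $\Phi=\langle\ell\rangle*U$, the group $U$ maps isomorphically onto $\bar\Phi$, and $N$ is free with basis
\[
X'=\{u\ell u^{-1}\mid u\in U\}.
\]
Thus $N^{\mathrm{ab}}$ has a basis $\{e_w\}_{w\in\bar\Phi}$, where $e_{\bar v}$ is the class of $v\ell v^{-1}$ for any $v\in\Phi$ with image $\bar v$.
The automorphism $h\mapsto v\,\theta^j(h)\,v^{-1}$ of $N$ acts on this basis by
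\begin{equation}
\label{eq:action}
e_w\mapsto e_{\bar v\,\bar\theta^j(w)} .
\end{equation}
Note that $w\mapsto\bar v\,\bar\theta^j(w)$ preserves the order of $\bar\Phi$.

\begin{claim}
\label{claim:lift}
After conjugating $g$, we have $u_i\in N$ for all $i$.
\end{claim}

\begin{proof}
In $N^{\mathrm{ab}}$ we have $[g_1]+\cdots+[g_k]=me_1\ne0$, so $[g]\neq0$.
Let $c$ be the coefficient of the largest basis element occurring in $[g]$.
By \eqref{eq:action}, the largest basis element occurring in each $[g_i]$ also has coefficient $c$.

Let $w$ be the largest element of $\bar\Phi$ such that $e_w$ occurs in some $[g_i]$.
The coefficient of $e_w$ in the sum is a positive multiple of $c$, and therefore $w=1$.
The same argument applies to the smallest element.
So every $[g_i]$ equals $ce_1$, and $[g]$ is a multiple of a single basis element.
Conjugate $g$ so that $[g]=ce_1$.
Then $[g_i]=ce_{\bar u_i}$ by \eqref{eq:action}, which gives $\bar u_i=1$.
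\end{proof}

By Claim~\ref{claim:lift}, the equation \eqref{eq:product} holds in $N$, with the automorphism $\theta|_N$.
The quotient $N/\ncl{\ell}_N$ is free, and its abelianization has the basis $\{e_w\}_{w\ne1}$.
The automorphism $\theta$ permutes this basis and preserves its order.
By Lemma~\ref{lem:order}, the quotient has a $\theta$--invariant bi-ordering.
Hence $(N,X',\ell,\theta|_N)$ satisfies the hypotheses.

\begin{claim}
\label{claim:length}
$\|g\|_{X'}<\|g\|_X$.
\end{claim}

\begin{proof}
We have $\Phi=NU$, and conjugation by $U$ permutes $X'$.
So $\|g\|_{X'}$ depends only on the conjugacy class of $g$ in $\Phi$.
Take a conjugate which is cyclically reduced in $X$, and let $s$ be the number of its letters equal to $\ell^{\pm1}$.
It is not a power of $\ell$, so $s<\|g\|_X$.
Since it lies in $N$, it is a product of $s$ elements of $X'$ and their inverses.
\end{proof}

By induction $g$ is conjugate in $N$ to a power of $\ell$, a contradiction.
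\end{proof}

\begin{thmMagnus}
Let $g\in B$. If $S_B(g)$ contains a power of $\ell$, then $g$ is conjugate to a power of $\ell$.
\end{thmMagnus}

\begin{proof}
Suppose that $\ell^m\in S_B(g)$.
If $m=0$, then $g=1$ because $B$ is bi-orderable.
Let $m\neq0$.
Applying $\alpha+\beta$, we see that $g\in F$.
Every conjugate of $g$ in $B$ has the form $u\,\theta^j(g)\,u^{-1}$ with $u\in F$.
By Lemma~\ref{lem:B}, Proposition~\ref{prop:tower} applies with $\Phi=F$.
\end{proof}

\section{Cones with prescribed peripheral parts}
\label{sec:cones}

\begin{definition}
A \textit{cone} in a group $H$ is a subset of $H\setminus\{1\}$, possibly empty, which is closed under multiplication and under conjugation by $H$.
\end{definition}

An element of a cone is never a generalized torsion element.
In this section we construct cones in $A$ and $B$ which meet $T$ in a ray or in a half-plane.
The ray comes from the normal closure of a slope, by the argument of \cite[Section~2]{IMT}.

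\begin{lemma}
\label{lem:filling}
If $n\ne0$, then $\ncl{\lambda}_B\cap T=\langle\lambda\rangle$.
\end{lemma}

\begin{proof}
The quotient
\[
B/\ncl{\lambda}_B=\langle a,b\mid a=\ell^n\rangle
\]
is the fundamental group of the Dehn filling of the exterior of $W$ along the slope $a\ell^{-n}$.
Since $C$ is unknotted, this is the exterior of a knot in $S^3$, namely a twist knot.
Its group is therefore torsion-free.
Fox calculus gives the Alexander polynomial $1-n(t-2+t^{-1})$, so the group is not cyclic.

Suppose that $\ncl{\lambda}_B$ contains $\mu^i\lambda^j$ with $i\ne0$.
Then $\ell^i$ is trivialized by the filling, and hence so is $\ell$.
Then $a=\ell^n$ is trivialized as well, and the quotient is generated by $b$. This is a contradiction.
\end{proof}

The half-planes come from translation numbers; see \cite[Section~2.3]{Ca}.
Let $\mathcal H$ be the group of homeomorphisms of $\R$ which commute with $z\colon s\mapsto s+1$.
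The translation number $\tau\colon\mathcal H\to\R$ is invariant under conjugation, and it is a homomorphism on every abelian subgroup.
It vanishes on $f$ if and only if $f$ has a fixed point, and $\tau(f)>0$ if and only if $f(s)>s$ for all $s$.
Consequently, for any homomorphism $\rho\colon H\to\mathcal H$, the sets $\{\tau\rho>0\}$ and $\{\tau\rho<0\}$ are cones in $H$.

\begin{proposition}
\label{prop:cones}
Suppose that $J$ is fibered and $n\ne0$.
\begin{itemize}
\item[(i)] There is a cone $Q\subset B$ with $Q\cap T=\{\lambda^j\mid j>0\}$.
\item[(ii)] There is a cone $Q\subset B$ with $Q\cap T=\{\mu^i\lambda^j\mid i>0\}$.
\item[(iii)] There is a cone $P\subset A$ with $P\cap T=\{\mu^i\lambda^j\mid j>0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take a bi-ordering of $B$, reversed if necessary so that $\lambda>1$.
Let $Q$ be the set of positive elements of $\ncl{\lambda}_B$, and apply Lemma~\ref{lem:filling}.

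\smallskip
(ii) Assign to $a$ and $b$ the elements
\[
a\mapsto\begin{pmatrix}\sqrt2&0\\0&1/\sqrt2\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&-5\\1&-4\end{pmatrix}
\]
of $SL_2(\R)$. The word $\ell=(bab^{-1}a^{-1})(b^{-1}aba^{-1})$ is sent to
\[
\begin{pmatrix}-3/2&5\\-2&6\end{pmatrix}
\begin{pmatrix}-3/2&20\\-1/2&6\end{pmatrix}
=\begin{pmatrix}-1/4&0\\0&-4\end{pmatrix}.
\]

The universal covering group of $SL_2(\R)$ acts on the universal cover $\R$ of the projective line.
In this way it is a subgroup of $\mathcal H$, and its center is generated by $z$, which lies over $-I$.
The positive diagonal matrices lift to a one-parameter subgroup $D$, whose elements have fixed points.
Let $\rho(a)\in D$ be the lift of the first matrix, and let $\rho(b)$ be any lift of the second.
The computation shows that the word $\ell$ takes the value $z^kd$, with $d\in D$ and $k$ odd.
This commutes with $\rho(a)$, so $\rho$ defines a homomorphism $B\to\mathcal H$.
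It satisfies $\tau\rho(a)=0$ and $\tau\rho(\ell)=k\neq0$.

Now put $\rho'(h)=\rho(h)\,z^{nk\alpha(h)}$.
By \eqref{eq:glue} and \eqref{eq:homs}, we have $\tau\rho'(\mu)=k$ and $\tau\rho'(\lambda)=-nk+nk=0$.
Thus $\tau\rho'(\mu^i\lambda^j)=ki$, and one of the two cones defined by $\rho'$ is as required.

\smallskip
(iii) Let $\Sigma$ be the fiber surface of $J$, and give its interior a complete hyperbolic metric of finite area.
Then $F_J=\pi_1(\Sigma)$ acts on the circle at infinity, and $\lambda$ is parabolic.
Conjugation by $\mu$ is induced by the monodromy, which preserves the orientation of $\Sigma$.
By Nielsen's theorem it is realized by an orientation-preserving homeomorphism of the circle.
So the action extends to $A=F_J\rtimes\langle\mu\rangle$.
The element $\mu$ commutes with $\lambda$, and hence fixes the unique fixed point of $\lambda$.

Since $H^2(A;\Z)=0$, the action lifts to a homomorphism $\rho\colon A\to\mathcal H$.
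The number $\tau\rho(\mu)$ is an integer.
After multiplying $\rho$ by a power of $z^{\phi}$, we may assume that it is zero.
The number $\tau\rho(\lambda)$ is the relative Euler number of the hyperbolic structure on $\Sigma$, which equals $\pm\chi(\Sigma)\neq0$; see \cite[Section~4.2]{Ca}.
Again one of the two cones defined by $\rho$ is as required.
\end{proof}

\section{Generalized torsion in the groups of twisted doubles}
\label{sec:GTF}

In this section we prove Theorem~\ref{thm:GTF}.
For elements outside the two factors we use the following result.

\begin{theorem}[Heuer {\cite[Theorem~6.3]{He}}]
\label{thm:Heuer}
Let $G=A*_TB$ be an amalgam in which $T$ is left relatively convex in both factors.
If $g\in G$ is not conjugate into $A$ or $B$, then there is a homogeneous quasimorphism $f\colon G\to\R$ of defect at most $1$ with $f(g)\ge1$.
\end{theorem}

For elements inside the factors we glue cones.
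The next lemma is the idea behind the criterion of Cai and Clay \cite{CC}. We give a topological proof.

\begin{lemma}
\label{lem:gluing}
Let $P\subset A$ and $Q\subset B$ be cones with $P\cap T=Q\cap T$.
Then no element of $P\cup Q$ is a generalized torsion element of $G$.
\end{lemma}

\begin{proof}
Let $Y$ be the torus which splits $E(D_n(J))$ into the pieces $X_A$ and $X_B$ with groups $A$ and $B$.
Consider a map of a compact connected oriented planar surface $\Sigma$ to $E(D_n(J))$, which is transverse to $Y$ and sends $\partial\Sigma$ off $Y$.
Call it \textit{bad} if the following two conditions hold.
\begin{itemize}
\item Each boundary loop, with the boundary orientation, represents an element of $P\cup\{1\}$ in $X_A$ or an element of $Q\cup\{1\}$ in $X_B$.
\item At least one boundary loop is nontrivial.
\end{itemize}
A generalized torsion element in $P\cup Q$ would give a bad map.
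Take a bad map for which the preimage of $Y$ consists of as few circles as possible.

If there is no circle, then $\Sigma$ maps to one piece, say $X_A$.
Then a nonempty product of elements of $P$ is trivial, which is impossible.

Otherwise, since every circle separates $\Sigma$, some circle $c$ cuts off a subsurface $\Sigma_0$ containing no other circle.
By symmetry we may assume that $\Sigma_0$ maps to $X_A$.
Let $\Sigma_1$ be the complementary subsurface, and orient $c$ as a boundary component of $\Sigma_1$.
The element $[c]\in T$ is a product of $A$--conjugates of the elements represented by the other boundary loops of $\Sigma_0$.
If these loops are all trivial, then $[c]=1$.
If not, then $[c]\in P\cap T=Q\cap T$.
In either case, after $c$ is pushed into $X_B$, the map on $\Sigma_1$ is bad and has fewer circles.
This contradicts the minimality.
\end{proof}

\begin{thmGTF}
Let $J$ be a nontrivial fibered knot whose group is bi-orderable, and let $n\ne0$.
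Then $G(D_n(J))$ has no generalized torsion element.
\end{thmGTF}

\begin{proof}
Let $g\in G$ be nontrivial. We show that $1\notin S_G(g)$.
We may replace $g$ by a conjugate or by its inverse.

\medskip
\noindent
\textbf{Case 1.} $g$ is not conjugate into $A$ or $B$.

By Lemma~\ref{lem:convex}, we may take $f$ as in Theorem~\ref{thm:Heuer}.
A homogeneous quasimorphism is invariant under conjugation.
So on a product of $k$ conjugates of $g$, the value of $f$ is at least $k-(k-1)=1$.
Since $f(1)=0$, such a product is nontrivial.

\medskip
\noindent
\textbf{Case 2.} $g\in A$.

\noindent
\textbf{Subcase 2.1.} $\phi(g)\ne0$.
We may assume that $g$ lies in the cone $P=\{\phi>0\}$.
By \eqref{eq:homs}, $P\cap T=\{\mu^i\lambda^j\mid i>0\}$.
Apply Lemma~\ref{lem:gluing} with the cone $Q$ of Proposition~\ref{prop:cones}(ii).

\noindent
\textbf{Subcase 2.2.} $\phi(g)=0$.
Take a bi-ordering of $A$ with $\lambda>1$, and let $P$ be the set of positive elements of $\ker\phi$.
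We may assume that $g\in P$.
We have $P\cap T=\{\lambda^j\mid j>0\}$.
Apply Lemma~\ref{lem:gluing} with the cone $Q$ of Proposition~\ref{prop:cones}(i).

\medskip
\noindent
\textbf{Case 3.} $g\in B$.

\noindent
\textbf{Subcase 3.1.} $\alpha(g)\neq0$.
We may assume that $g$ lies in the cone $Q=\{\alpha>0\}$.
By \eqref{eq:homs}, $Q\cap T=\{\mu^i\lambda^j\mid j>0\}$.
Apply Lemma~\ref{lem:gluing} with the cone $P$ of Proposition~\ref{prop:cones}(iii).

\noindent
\textbf{Subcase 3.2.} $S_B(g)\cap T=\emptyset$.
Then $Q=S_B(g)$ is a cone containing $g$.
Apply Lemma~\ref{lem:gluing} with $P=\emptyset$.

\noindent
\textbf{Subcase 3.3.} $\alpha(g)=0$ and $S_B(g)\cap T\ne\emptyset$.
Since $\alpha$ vanishes on $S_B(g)$, the formula \eqref{eq:homs} shows that $S_B(g)$ contains a power of $\mu=\ell$.
By Theorem~\ref{thm:Magnus}, $g$ is conjugate to $\ell^k=\mu^k$ for some $k\ne0$.
This element was treated in Subcase~2.1.

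\medskip
These cases cover all possibilities, and the proof is complete.
\end{proof}

\section{Failure of bi-orderability}
\label{sec:BO}

We recall some standard facts; see \cite[Chapter~IV]{Fu}.
In a bi-ordered group $G$, put $|u|=\max\{u,u^{-1}\}$, and write $u\ll v$ if $|u|^k<|v|$ for all $k\geq 1$.
For nontrivial $u$ and $v$, write $u\approx v$ if neither $u\ll v$ nor $v\ll u$.
For $v\neq1$, the sets
\[
G_v^-=\{u\mid u\ll v\},\qquad G_v=G_v^-\cup\{u\mid u\approx v\}
\]
are subgroups.
By H\"older's theorem, there is an order-preserving homomorphism $h_v\colon G_v\to\R$ with kernel $G_v^-$.
If $wvw^{-1}\approx v$, then $w$ normalizes $G_v$, and there is a real number $t>0$ such that $h_v(wuw^{-1})=t\,h_v(u)$ for all $u\in G_v$.

\begin{thmBO}
Let $J$ be a nontrivial knot, and let $n<0$.
Then $G(D_n(J))$ is not bi-orderable.
\end{thmBO}

\begin{proof}
Suppose that $G$ is bi-ordered.
Choose a finite generating set of $A$, and let $v$ be a generator for which $|v|$ is largest.
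Then $A\subset G_v$, and $h=h_v$ restricts to a nonzero homomorphism $A\to\R$.
Since $H_1(A)\cong\Z$, we have $h(\mu)\ne0$ and $h(\lambda)=0$.
By \eqref{eq:glue}, $\ell=\mu$ and $a=\lambda\mu^n$. Therefore
\begin{equation}
\label{eq:h}
h(a)=n\,h(\ell)\neq0,
\end{equation}
and in particular $a\approx\ell\approx v$.

Put $a_i=b^iab^{-i}$, so that $\ell=a_1a_0^{-1}a_{-1}a_0^{-1}$.
If $a_0\ll a_1$, then conjugating by $b^{-1}$ gives $a_{-1}\ll a_0$, and so $a\ll a_1\approx\ell$.
If $a_1\ll a_0$, then in the same way $a\ll a_{-1}\approx\ell$.
Both contradict $a\approx\ell$.
Hence $a_1\approx a_0$, and conjugation by $b$ multiplies $h$ by some $t>0$. It follows that
\[
h(\ell)=(t-2+t^{-1})\,h(a).
\]
Together with \eqref{eq:h}, this gives $n(t-2+t^{-1})=1$.
But $t-2+t^{-1}\ge0$ and $n<0$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
Let $J_k$ be the connected sum of $k\ge1$ figure-eight knots.
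It is fibered, and all roots of its Alexander polynomial $(t^2-3t+1)^k$ are real and positive.
So $G(J_k)$ is bi-orderable by \cite{PR}.
By Theorems~\ref{thm:GTF} and \ref{thm:notBO}, for $n<0$ the group of $D_n(J_k)$ has no generalized torsion and is not bi-orderable.
The torus decomposition of its exterior has exactly $k+1$ hyperbolic pieces, so these knots are mutually distinct.
\qed

\medskip

Our argument uses the essential torus throughout, and the following case of Conjecture~\ref{conj:MT} is left open.

\begin{question}
Is there a hyperbolic knot, or a fibered knot, whose group has no generalized torsion and is not bi-orderable?
\end{question}

\end{document}
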